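\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Simpler FPTAS for Counting Edge Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edge covers are the edge sets of a graph that leave no vertex untouched. Lin, Liu and Lu proved that counting them admits a deterministic fully polynomial-time approximation scheme (FPTAS) on all graphs. We give a short, self-contained proof of their theorem. The probability that a vertex is covered obeys the binary recursion $(1+ab)/(1+b)$, and a one-line inequality shows that this map halves relative errors. The proof uses no derivatives and makes no distinction between small and large degrees. The algorithm is also faster: it takes $O(m+n^2/\epsilon)$ operations on a graph with $n$ vertices and $m$ edges.
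\end{abstract}

\section{Introduction}

A set of edges \emph{covers} a vertex if that vertex is an end of one of them, and it is an \emph{edge cover} if it covers all vertices. Computing the number $Z$ of edge covers of a graph is \#P-complete~\cite{BDK}. One therefore asks for an FPTAS: a deterministic algorithm that, given the graph and $0<\epsilon<1$, returns a number between $(1-\epsilon)Z$ and $(1+\epsilon)Z$ in time polynomial in the input size and $1/\epsilon$. Lin, Liu and Lu~\cite{LLL14} gave one for arbitrary graphs, with running time $O(mn^2(m/\epsilon)^{\log_2 6})$ for $n$ vertices and $m$ edges. We prove their theorem by a simpler argument, which also lowers the bound to $O(m+n^2/\epsilon)$. Both bounds count arithmetic operations at unit cost.

The theorem has since been extended to weighted edge covers~\cite{LLZ14}, and, by a considerably longer analysis, to monotone CNF formulas in which each variable occurs at most five times~\cite{LL15}. For graphs of bounded degree there are also approaches through zeros of polynomials~\cite{GLLZ21} and, with randomness, through spectral independence~\cite{CLV21}. Yin and Zhang~\cite{YZ26} recently removed the degree bound for several spin systems, using a compression procedure together with zero-freeness. For edge covers of arbitrary graphs, the simplest earlier proof we know is still the original one.

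That proof follows the correlation decay method~\cite{BG08,Weitz06}: express the count as a product of marginal probabilities, find a recursion for the marginals, and show that cutting the recursion short does little harm. In~\cite{LLL14} the marginals belong to edges of three kinds. There are two nontrivial recursions, each with an unbounded number of arguments and each with its own gradient estimate. To keep the computation tree small, a vertex of high degree is charged extra depth, following~\cite{LLY12}, and a case analysis on the degree shows that the decay pays for this charge.

We keep the method and make three changes. First, we impose the vertex constraints one at a time, so that only one kind of marginal occurs. Second, each step of the recursion deletes a single edge, so that the computation tree is binary whatever the degrees are. Third, we measure relative error. The recursion is then $(1+ab)/(1+b)$, which increases with $a$ and decreases with $b$. The worst errors push $a$ and $b$ in opposite directions, and so \emph{they cancel in the product $ab$}. Only the error in the denominator is left, and $b$ makes up at most half of the denominator. This is the entire proof of correlation decay.

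The ingredients have precedents. Adding constraints one by one is a standard reduction, used for instance for sink-free orientations in~\cite{AFGWW25}. Splitting the edge covers according to one edge is also standard; see~\cite{LLL14} and~\cite[Appendix B]{CM16}. Unrolled over all the edges at a vertex, our recursion becomes the dangling-edge recursion of~\cite{LLL14}, in the ratio form of~\cite{LL15}. Lu, Wang and Zhang~\cite{LWZ14} obtained computation trees of constant branching for Fibonacci gates by splitting vertices. Measuring relative error amounts to using the logarithm as a potential function. Our contribution is the cancellation that appears when these choices are combined (Lemma~\ref{lem:half}).

\section{Preliminaries}

Let $G=(V,E)$ be a graph with $n\ge1$ vertices and $m$ edges. Loops and parallel edges are allowed. We write $G-e$ for $G$ with the edge $e$ deleted, and $S-v$ for $S\setminus\{v\}$, whether or not $v\in S$.

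For $S\subseteq V$, let $Z(G,S)$ be the number of subsets of $E$ that cover every vertex of $S$. Thus $Z(G,\emptyset)=2^m$, and $Z(G,V)$ is the number of edge covers. We have $Z(G,S)>0$ exactly when no vertex of $S$ is isolated. The dangling and free edges of~\cite{LLL14} correspond to edges with one or both ends outside $S$.

\begin{definition}
For $S\subseteq V$ and $v\in V$, the triple $(G,S,v)$ is \textbf{valid} if $Z(G,S-v)>0$. Its \textbf{marginal} is then
\[
R(G,S,v)\triangleq\frac{Z(G,S)}{Z(G,S-v)}\in[0,1].
\]
\end{definition}

For $v\in S$, this is the probability that a uniformly random edge set covers $v$, given that it covers the rest of $S$.

\begin{definition}
Numbers $x,y\ge0$ are \textbf{$\delta$-close} if $x\le(1+\delta)y$ and $y\le(1+\delta)x$.
\end{definition}

\section{The Binary Recursion}

The marginal of a valid triple is $1$ if $v\notin S$, and it is $0$ if $v$ is an isolated vertex of $S$. In every other case $v$ has an edge, and we can recurse using the function
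\[
f(a,b)\triangleq\frac{1+ab}{1+b},
\]
which maps $[0,1]^2$ into $[\frac12,1]$.

\begin{lemma}\label{lem:rec}
Let $(G,S,v)$ be valid and let $e=(u,v)$ be an edge. Then $R(G,S,v)=f(a,b)$, where
\[
a=R(G-e,\,S,\,v),\qquad b=R(G-e,\,S-v,\,u).
\]
The triple defining $b$ is always valid. The triple defining $a$ is valid unless $b=0$, and in that case the identity holds for every $a\in[0,1]$.
\end{lemma}

\begin{proof}
Put $N=Z(G-e,S-v-u)$. No vertex of $S-v$ is isolated in $G$, and deleting $e$ affects only $u$ and $v$, so $N>0$. By the definitions of $b$ and $a$,
\[
Z(G-e,S-v)=bN,\qquad Z(G-e,S)=abN.
\]
(If $b=0$, both counts vanish, so any $a$ will do.) Counting separately the edge sets that contain $e$ and those that do not, we get
\begin{equation}\label{eq:split}
Z(G,S)=N+abN,\qquad Z(G,S-v)=N+bN.
\end{equation}
The quotient is $f(a,b)$.
\end{proof}

\section{Estimating the Marginals}

Algorithm~\ref{alg} runs the recursion for $L$ levels and guesses the value $1$ when it has to stop.

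\begin{algorithm}[ht]
\caption{The estimate $R(G,S,v,L)$, for an integer $L\ge0$}\label{alg}
\lIf{$v\notin S$}{\Return $1$}
\lIf{$v$ is isolated in $G$}{\Return $0$}
\lIf{$L=0$}{\Return $1$}
let $e=(u,v)$ be the first edge at $v$\;
$\hat a\leftarrow R(G-e,\,S,\,v,\,L-1)$\;
$\hat b\leftarrow R(G-e,\,S-v,\,u,\,L-1)$\;
\Return $f(\hat a,\hat b)$\;
\end{algorithm}

On every triple, valid or not, the algorithm returns a number in $[0,1]$ after fewer than $2^{L+1}$ calls. Store $G$ as doubly linked incidence lists and $S$ as a bit array, and let each call undo its deletions before it returns. Each call then takes $O(1)$ operations, for a total of $O(2^L)$.

The arithmetic can be done exactly. Since $f(p/q,r/s)=(qs+pr)/(qs+qr)$, induction shows that the output is a fraction whose numerator and denominator are at most $2^{2^L-1}$, and so have at most $2^L$ bits.

\section{Correlation Decay}

Each level of the recursion gains one bit of accuracy.

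\begin{theorem}\label{thm:decay}
For every valid triple $(G,S,v)$ and every integer $L\ge0$, the numbers $R(G,S,v,L)$ and $R(G,S,v)$ are $2^{-L}$-close.
\end{theorem}

The theorem rests on the following property of $f$.

\begin{lemma}\label{lem:half}
Let $a,b,\hat a,\hat b\in[0,1]$ and $\delta\ge0$. If $\hat a$ is $\delta$-close to $a$ and $\hat b$ is $\delta$-close to $b$, then $f(\hat a,\hat b)$ is $\frac\delta2$-close to $f(a,b)$.
\end{lemma}

\begin{proof}
On $[0,1]\times[0,\infty)$, the function $f(x,y)=\frac{1+xy}{1+y}=x+\frac{1-x}{1+y}$ is nondecreasing in $x$ and nonincreasing in $y$. Hence
\[
f(\hat a,\hat b)\;\ge\; f\Bigl(\frac{a}{1+\delta},\,(1+\delta)b\Bigr)
\;=\;\frac{1+ab}{1+b+\delta b}\;\ge\;\frac{f(a,b)}{1+\delta/2},
\]
where the last step uses $b\le(1+b)/2$. Exchanging $(a,b)$ with $(\hat a,\hat b)$ gives the other inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
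We use induction on $L$. If $v\notin S$ or $v$ is isolated, the algorithm is exact. Otherwise $R(G,S,v)=f(a,b)$ by Lemma~\ref{lem:rec}, applied to the first edge at $v$. This value lies in $[\frac12,1]$, so for $L=0$ it is $1$-close to the output $1$. For $L\ge1$, the induction hypothesis makes $\hat a$ and $\hat b$ $2^{-(L-1)}$-close to $a$ and $b$ respectively, where we choose $a=\hat a$ if $b=0$. Lemma~\ref{lem:half} completes the step.
\end{proof}

\section{Counting Edge Covers}

It remains to multiply the marginals together.

\begin{theorem}\label{thm:main}
Counting edge covers admits an FPTAS on all graphs. It uses $O(m+n^2/\epsilon)$ operations, on integers of $O(m+n^2/\epsilon)$ bits.
\end{theorem}

\begin{proof}
If $G$ has an isolated vertex, output $0$. Otherwise let $V=\{v_1,\dots,v_n\}$ and $S_i=\{v_1,\dots,v_i\}$. Every triple $(G,S_i,v_i)$ is valid, and by telescoping,
\[
Z(G,V)=2^m\prod_{i=1}^n R(G,S_i,v_i).
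\]
Take $L=\lceil\log_2(2n/\epsilon)\rceil$ and output
\[
\hat Z=2^m\prod_{i=1}^n R(G,S_i,v_i,L).
\]
Since $(1+2^{-L})^n\le \exp(\epsilon/2)\le1+\epsilon$, Theorem~\ref{thm:decay} shows that $\hat Z$ and $Z(G,V)$ are $\epsilon$-close. In particular,
\[
1-\epsilon\le\frac{\hat Z}{Z(G,V)}\le1+\epsilon.
\]
The number of operations and the length of the integers are both $O(m+n2^L)$, and $2^L<4n/\epsilon$.
\end{proof}

We remark that the edge marginals estimated in~\cite{LLL14}, although no longer needed, are also available. Let $Z(G,S)>0$ and $e=(u,v)$. By~\eqref{eq:split}, a uniformly random edge set covering $S$ omits $e$ with probability $t/(1+t)$, where $t=ab$. Let $\hat t$ be the product of the depth-$L$ estimates of $a$ and $b$. By Theorem~\ref{thm:decay}, $t$ and $\hat t$ are $(3\cdot2^{-L})$-close; both are $0$ if $b=0$. With $s=\min\{t,\hat t\}$, this gives
\[
\left|\frac{\hat t}{1+\hat t}-\frac{t}{1+t}\right|
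=\frac{|\hat t-t|}{(1+t)(1+\hat t)}
\le\frac{3\cdot2^{-L}s}{(1+s)^2}\le3\cdot2^{-L-2}.
\]
So the accuracy $3\cdot2^{-L-1}$, which the estimator of~\cite{LLL14} is shown to reach in time $O(n^26^L)$, is reached by this one in $O(2^L)$ operations.

\section{Open Problems}

Lin, Liu and Lu asked about the weighted count, in which an edge set $X$ contributes $\lambda^{|X|}$. Liu, Lu and Zhang~\cite{LLZ14} answered the question, and the proof above also gives an FPTAS for every fixed $\lambda>0$. The factor $2^m$ becomes $(1+\lambda)^m$, and the first term $N$ of each sum in~\eqref{eq:split} becomes $\lambda N$. The recursion is thus $(\lambda+ab)/(\lambda+b)$, with values in $[\frac{\lambda}{1+\lambda},1]$. Since $b\le(\lambda+b)/(1+\lambda)$, the proof of Lemma~\ref{lem:half} gives $\delta/(1+\lambda)$ in place of $\delta/2$, and Theorem~\ref{thm:decay} holds with $\lambda^{-1}(1+\lambda)^{-L}$ in place of $2^{-L}$. The exponent of the resulting running time grows like $1/\lambda$ as $\lambda\to0$.

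Our argument leaves two questions unanswered.
\begin{itemize}
\item Can the weighted count be approximated deterministically in time polynomial in $1/\lambda$ as well?
\item Can a recursion of this kind handle read-twice CNF formulas with negations, another problem raised in~\cite{LLL14}? The special case of sink-free orientations has an FPTAS when the minimum degree is at least three~\cite{AFGWW25}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AFGWW25}
K.~Anand, G.~Freifeld, H.~Guo, C.~Wang and J.~Wang.
Sink-free orientations: a local sampler with applications.
arXiv:2502.05877, 2025.

\bibitem{BG08}
A.~Bandyopadhyay and D.~Gamarnik.
Counting without sampling: asymptotics of the log-partition function for certain statistical physics models.
\emph{Random Structures \& Algorithms} 33, 2008.

\bibitem{BDK}
M.~Bordewich, M.~Dyer and M.~Karpinski.
Path coupling using stopping times and counting independent sets and colourings in hypergraphs.
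arXiv:math/0501081, 2005, Appendix A.

\bibitem{CLV21}
Z.~Chen, K.~Liu and E.~Vigoda.
Spectral independence via stability and applications to Holant-type problems.
In \emph{FOCS}, 2021. arXiv:2106.03366.

\bibitem{CM16}
F.~G.~Cozman and D.~D.~Mau\'a.
The complexity of Bayesian networks specified by propositional and relational languages.
arXiv:1612.01120, 2016.

\bibitem{GLLZ21}
H.~Guo, C.~Liao, P.~Lu and C.~Zhang.
Zeros of Holant problems: locations and algorithms.
\emph{ACM Transactions on Algorithms} 17, 2021.

\bibitem{LLY12}
L.~Li, P.~Lu and Y.~Yin.
Approximate counting via correlation decay in spin systems.
In \emph{SODA}, 2012.

\bibitem{LLL14}
C.~Lin, J.~Liu and P.~Lu.
A simple FPTAS for counting edge covers.
In \emph{SODA}, pages 341--348, 2014. arXiv:1309.6115.

\bibitem{LL15}
J.~Liu and P.~Lu.
FPTAS for counting monotone CNF.
In \emph{SODA}, 2015. arXiv:1311.3728.

\bibitem{LLZ14}
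J.~Liu, P.~Lu and C.~Zhang.
FPTAS for counting weighted edge covers.
In \emph{ESA}, pages 654--665, 2014.

\bibitem{LWZ14}
P.~Lu, M.~Wang and C.~Zhang.
FPTAS for weighted Fibonacci gates and its applications.
In \emph{ICALP}, 2014. arXiv:1402.4370.

\bibitem{Weitz06}
D.~Weitz.
Counting independent sets up to the tree threshold.
In \emph{STOC}, 2006.

\bibitem{YZ26}
Y.~Yin and X.~Zhang.
Deterministic approximate counting beyond bounded degree.
arXiv:2611.41741, 2026.

\end{thebibliography}
\end{document}
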